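\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{Z}_{\ge0}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vt}{\vartheta}
\newcommand{\sub}{\hookrightarrow}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fac}{Fac}

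\begin{document}

\title[Theta expansions of triangular bases]
{Generic subrepresentations and theta expansions of triangular bases of acyclic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triangular basis and the theta basis of a quantum cluster algebra are related by a unitriangular matrix, which Lee, Li, Rupel and Zelevinsky introduced in rank 2. We determine the nonzero entries of this matrix, and their leading terms, for every acyclic quiver. A theta function occurs in a triangular basis element exactly when all of its Laurent monomials do, and it is enough to test one of them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum cluster algebra \cite{BZ1} of an acyclic quiver has two well-known bases that contain the cluster monomials. The triangular basis of Berenstein and Zelevinsky \cite{BZ2} is defined by a recursion of Kazhdan--Lusztig type, and equals the dual canonical basis obtained from graded quiver varieties \cite{Nak,KQ,Q1}. The theta basis \cite{GHKK,DM} is defined by counting broken lines, and in rank 2 it equals the greedy basis \cite{CG,Tang}. The two bases differ already for the Kronecker quiver, where their imaginary elements are Chebyshev polynomials of the second and of the first kind. We study the transition matrix between them for an arbitrary acyclic quiver. Exchange matrices that are not skew-symmetric, or not mutation-equivalent to an acyclic one, are not treated here.

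Let $Q$ be a finite acyclic quiver with vertex set $I$. Put $N=\ZZ^I$, $N^+=\NN^I$ and $M=\Hom(N,\ZZ)$, and let $M^+\subset M$ consist of the functionals that are nonnegative on $N^+$. Vectors are compared componentwise. Define
$$\eu{n}{n'}=\sum_{i\in I}n_in'_i-\sum_{i\to j}n_in'_j,\qquad \omega(n)=\eu{-}{n}-\eu{n}{-}\in M.$$
The triangular basis element and the theta function with $g$-vector $g\in M$ have Laurent expansions
\begin{equation}\label{eq:Laurent}
L_g=\sum_{n\in N^+}\ell_g(n)\,z^{g,n},\qquad \vt_g=\sum_{n\in N^+}t_g(n)\,z^{g,n},
\end{equation}
where $z^{g,n}$ is a normalized monomial whose exponent in the initial cluster is $g+\omega(n)$, the coefficients lie in $\NN[v^{\pm1}]$, and $\ell_g(0)=t_g(0)=1$ (see \S2). We write $\supp L_g=\{n\mid \ell_g(n)\ne0\}$ and $\supp\vt_g=\{n\mid t_g(n)\neq0\}$. Let $\vt_{g,n}$ be the theta function with leading term $z^{g,n}$; it is $\vt_{g+\omega(n)}$ times a frozen monomial. The transition coefficients $K_g(n)\in\ZZ[v^{\pm1}]$ are defined by
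\begin{equation}\label{eq:K}
L_g=\sum_{n\in N^+}K_g(n)\,\vt_{g,n}.
\end{equation}

\begin{problem}\label{problem}
Decide when $K_g(n)\neq0$, and find its degree.
\end{problem}

In rank 2 these coefficients were introduced by Lee, Li, Rupel and Zelevinsky among the open problems of \cite[\S5]{LLRZ}, together with a recursion that computes them. Qin \cite{Q2} proved that $K_g(n)$ vanishes unless $g+\omega(n)$ lies in the dominance region of $g$; see also \cite{ReS}. This region has been computed in rank 2 \cite{RS} and in affine type \cite{RRS}. It constrains all pointed bases at once, and gives only a necessary condition for the pair of bases considered here. For cluster algebras from surfaces, the comparison of the two bases with bands \cite{QS} and bracelets \cite{MQ} reduces the question to Chebyshev polynomials. We know of no solution of Problem \ref{problem} for any wild quiver, even one with two vertices.

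Our main theorem solves the problem for all acyclic quivers. To state it we need some notation from \cite{Sch}. Representations of $Q$ are taken over $\CC$. We write $e\sub d$ if every representation of dimension $d$ has a subrepresentation of dimension $e$, and we set
$$\Pi(d)=\textrm{ the convex hull of }\{e\in N^+\mid e\sub d\}.$$
The generic dimensions of $\Hom$ and $\Ext^1$ between representations of dimensions $n$ and $d$ are denoted by $\hom(n,d)$ and $\ext(n,d)$. Solving one vertex at a time, starting from the sinks, one writes each $g\in M$ uniquely as
\begin{equation}\label{eq:dg}
g=c-\eu{-}{d(g)},\qquad d(g)\in N^+,\quad c\in M^+,\quad c(d(g))=0 .
\end{equation}
Finally, put
$$D_g(n)=-g(n)-\eu{n}{n}.$$
The degree of a Laurent series in $v^{-1}$ is its highest exponent of $v$. The series is \emph{monic} if the corresponding coefficient is $1$.

\begin{theorem}\label{main}
Let $Q$ be an acyclic quiver, $g\in M$, $n\in N^+$ and $m=g+\omega(n)$. Let $e$ be any vertex of $\Pi(d(m))$ at which $\eu{n}{-}$ is maximal. The following are equivalent:

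{\rm(i)} $K_g(n)\neq0$;

{\rm(ii)} $n+\supp\vt_m\subseteq\supp L_g$, that is, every monomial of $\vt_{g,n}$ occurs in $L_g$;

{\rm(iii)} $n+e\sub d(g)$.

\noindent When they hold, $K_g(n)$ is monic of degree
$$\delta_g(n)=D_g(n)-2\hom(n,d(m)).$$
\end{theorem}

Schofield's recursion (Theorem \ref{thm:Sch}) computes both $\sub$ and $\hom$ from the Euler form. Thus (iii) and $\delta_g(n)$ can be evaluated without computing any basis element. In \S7 we show that (iii) can be replaced neither by the inequality $\delta_g(n)\ge0$ nor by an inclusion of Newton polytopes.

The first consequence is a saturation property.

\begin{corollary}\label{cor:sat}
For every integer $j\ge1$, we have $K_{jg}(jn)\ne0$ if and only if $K_g(n)\ne0$. In that case $\deg K_{jg}(jn)=j^2\deg K_g(n)$.
\end{corollary}

For two imaginary roots in rank 2, the criterion becomes a single inequality. Following \cite{LLRZ}, let $C[a]$ and $X[a]$ be the triangular and greedy elements of $\mathcal A_{\mathbf v}(r,r)$ with denominator vector $a=(a_1,a_2)$, and let $\Phi^{im}_+=\{a\in\ZZ_{>0}^2\mid a_1^2-ra_1a_2+a_2^2\le0\}$.

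\begin{corollary}\label{cor:rank2}
Let $a,a'\in\Phi^{im}_+$ satisfy $a-a'=(rp,rq)$ with $p,q\in\NN$, and put
$$\eta=rpq-p^2-q^2-|qa_1-pa_2|.$$
Then $X[a']$ occurs in the greedy expansion of $C[a]$ if and only if $\eta\ge0$. Its coefficient is then monic of degree $r\eta$ in $\mathbf v$.
\end{corollary}

\medskip

It may help to compare \eqref{eq:K} with the expansion of an irreducible character of a semisimple group into orbit sums. There the Kostka--Foulkes polynomial $K_{\lambda\mu}$ is nonzero exactly when the orbit of $\mu$ consists of weights of the character, and it is monic of an explicit degree. Theorem \ref{main} has the same shape. The degree is now piecewise quadratic, and the supports need not be convex.

For the proof we use a series $\Delta_g$, a limit of standard monomials, which is a nonnegative combination of triangular basis elements. Two of its coefficients turn out to have the same degree: that of the theta function $\vt_{g,n}$, and that of the monomial $z^{g,n+e}$. Positivity then forces one triangular constituent of $\Delta_g$ to account for both leading terms. A comparison of top degrees in an identity of Kazhdan--Lusztig type was used by Li \cite[\S8]{Li} to find the Laurent supports of triangular basis elements in rank 2, and we apply his theorem in Corollary \ref{cor:rank2}.

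\smallskip

Here is the plan. In \S2 we state the known properties of the two bases that we use. In \S3 we discuss generic subrepresentations. In \S4 we expand $\Delta_g$ in three ways. In \S5 we establish two auxiliary facts, on signs and on Newton polytopes. In \S6 we prove Theorem \ref{main} and its corollaries, and \S7 contains examples. The proof of one lemma is given separately in \S8.

\section{Triangular bases and theta bases}

\subsection{The quantum torus}
The polynomials $\ell_g(n)$, $t_g(n)$ and $K_g(n)$ do not depend on the frozen variables, so we take principal coefficients. The quantum torus has the basis $\{z^{g,n}\mid g\in M,\ n\in N\}$ and the product
\begin{equation}\label{eq:torus}
z^{g,n}z^{g',n'}=v^{\,g(n')-g'(n)+\eu{n'}{n}-\eu{n}{n'}}\,z^{g+g',\,n+n'}.
\end{equation}
Write $x^g=z^{g,0}$ and $y^n=z^{0,n}$. The initial cluster monomials are the $x^a$ with $a\in M^+$. The frozen monomials are the $z^{-\omega(k),k}$, and they commute with every $y^n$. We allow formal series $\sum_{n\in N^+}c_nz^{g,n}$ with $c_n\in\QQ((v^{-1}))$, and we set $\deg 0=-\infty$. Inequalities between elements of $\QQ((v^{-1}))$ are coefficientwise.

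Multiplying by a frozen monomial and a power of $v$, we obtain the elements
$$L_{g,k}=\sum_{n}\ell_{g+\omega(k)}(n)\,z^{g,k+n},\qquad \vt_{g,k}=\sum_n t_{g+\omega(k)}(n)\,z^{g,k+n}\qquad(k\in N^+).$$
Every series $\sum_nc_nz^{g,n}$ has a unique expansion in the $L_{g,k}$ and a unique expansion in the $\vt_{g,k}$. In terms of coefficients, \eqref{eq:K} says that
\begin{equation}\label{eq:lKt}
\ell_g(\mu)=\sum_{0\le n\le\mu}K_g(n)\,t_{g+\omega(n)}(\mu-n).
\end{equation}

\subsection{Triangular bases}
For $b\in M^+$, let $I^b$ be the injective representation with $\dim\Hom(X,I^b)=b(X)$ for all $X$. Here and below, functionals and the Euler form are applied to a representation through its dimension vector. The quiver Grassmannian $\Gr_n(I^b)$ is either empty, or smooth and irreducible of dimension $b(n)-\eu nn$ \cite{Re2}. A Laurent polynomial is \emph{bar-invariant} if it is fixed by $v\mapsto v^{-1}$.

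\begin{theorem}[\cite{KQ}; see also \cite{Nak,Q1}]\label{thm:L}
\

{\rm(L1)} Each $\ell_g(n)$ is bar-invariant. A cluster monomial with $g$-vector $g$ equals $L_g$.

{\rm(L2)} For $g,h\in M$ we have $L_gL_h\in\sum_{k\in N^+}\NN[v^{\pm1}]\,L_{g+h,k}$.

{\rm(L3)} For $a,b\in M^+$ we have $L_{-b}\,x^a\in L_{a-b}+\sum_{k\neq0}v^{-1}\NN[v^{-1}]\,L_{a-b,k}$.

{\rm(L4)} Write $g=a-b$, where $a,b\in M^+$ have disjoint supports. Let
$$E=\Hom(I^b,I^a),\qquad Y=\{(U,f)\in\Gr_n(I^b)\times E\mid f(U)=0\},$$
and let $\pi:Y\to E$ be the projection. The coefficient of $v^j$ in $\ell_g(n)$ is the multiplicity of $IC_E[j]$ as a direct summand of $\pi_*IC_Y$.
\end{theorem}

Property (L4) is the Fourier transform of the definition by graded quiver varieties. It has the following standard consequence.

\begin{lemma}\label{lem:supp}
We have $\ell_g(n)\ne0$ if and only if $n\sub d(g)$. In this case $\ell_g(n)$ is monic of degree $D_g(n)=\eu{n}{d(g)-n}$.
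\end{lemma}
\begin{proof}
The fiber of $\pi$ over $f$ is $\Gr_n(\ker f)$. The kernel of a general $f$ is a general representation of dimension $d(g)$ \cite{IOTW}. So the proper map $\pi$ is surjective exactly when $n\sub d(g)$, and otherwise $\ell_g(n)=0$.

Assume that $\pi$ is surjective. The variety $Y$ is a subbundle of corank $a(n)$ in $\Gr_n(I^b)\times E$. Hence it is smooth and irreducible, and $\dim Y-\dim E=D_g(n)$. Over a dense open subset of $E$ the map $\pi$ is smooth, and there
$$\pi_*IC_Y\cong\bigoplus_{i\ge0}(R^i\pi_*\QQ)[\dim E+D_g(n)-i].$$
The preimage of this open set is connected, so $R^0\pi_*\QQ$ contains the trivial local system exactly once. Thus $\ell_g(n)$ is monic of degree $D_g(n)$. The last equality follows from \eqref{eq:dg}, since $n\le d(g)$ implies $c(n)=0$.
\end{proof}

\subsection{Counting series}
Let $R_n$ be the affine space of representations of dimension $n$, and let $G_n=\prod_iGL_{n_i}$, so that $\dim R_n-\dim G_n=-\eu nn$. Denote by $[Z]$ the virtual Poincar\'e polynomial of a variety $Z$, with $[\CC]=v^2$. If a class $\cU$ of representations defines an open $G_n$-stable subset $\cU_n\subseteq R_n$ for each $n$, put
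$$A_\cU=\sum_{n\in N^+}\alpha_\cU(n)\,y^n,\qquad \alpha_\cU(n)=v^{\eu nn}\,[\cU_n]/[G_n].$$
For the class of all representations we write $A$ and $\alpha(n)$. Since $R_n$ is irreducible,
\begin{equation}\label{eq:alpha}
\alpha_\cU(n)\textrm{ is monic of degree }-\eu nn\textrm{ whenever }\cU_n\ne\emptyset .
\end{equation}

For $\theta\in M$, let $\cT_\theta$ consist of the representations all of whose nonzero quotients have $\theta>0$. Let $\cF_\theta$ consist of those all of whose subrepresentations have $\theta\le0$. Both conditions are open, and $(\cT_\theta,\cF_\theta)$ is a torsion pair. We need two identities of Reineke \cite{Re1,Re2}:
\begin{equation}\label{eq:Hall}
A=A_{\cF_\theta}A_{\cT_\theta},\qquad L_{-b}=A\,x^{-b}A^{-1}\quad(b\in M^+).
\end{equation}
To fix the conventions, we recall the reason. The variety of pairs $U\subseteq X$ with $X\in R_{k+l}$, $U\in\cU_k$ and $X/U\in\cV_l$ has class $v^{-2\eu lk}[G_{k+l}][\cU_k][\cV_l]/([G_k][G_l])$. So by \eqref{eq:torus} such pairs are counted by $A_\cV A_\cU$. Taking $U$ to be the torsion part of $X$ gives the first identity. Counting maps $X\to I^b$ by their kernel and image gives $x^bAx^{-b}=\big(\sum_nv^{\eu nn}[\Gr_n(I^b)]\,y^n\big)A$. By (L4), this is the second identity.

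\subsection{Theta bases}
For a series $Z$ and $\theta\in M$, define
$$Z^\theta=A_{\cF_\theta}^{-1}\,Z\,A_{\cF_\theta}.$$
Since $Q$ is acyclic, its cluster scattering diagram equals its stability scattering diagram \cite{Br,DM}. Thus $Z\mapsto Z^\theta$ is the path-ordered product from the positive chamber to $\theta$, and $\vt_g^\theta$ is the sum over broken lines ending near $\theta$.

We say that $\theta$ is \emph{$n$-generic} if $\theta(k)\ne0$ for all nonzero $k\in N^+$ with $k\le n$. It is \emph{$n$-close to} $m\in M$ if, in addition, $\theta(k)m(k)\ge0$ for all these $k$. Such a $\theta$ always exists: add a strictly positive functional to a large multiple of $m$.

\begin{theorem}[\cite{DM}; see also \cite{GHKK}]\label{thm:T}
\

{\rm(T1)} Each $t_g(n)$ is a bar-invariant element of $\NN[v^{\pm1}]$. A cluster monomial with $g$-vector $g$ equals $\vt_g$.

{\rm(T2)} For $g,h\in M$ we have $\vt_g\vt_h\in\vt_{g+h}+\sum_{k\ne0}\NN[v^{\pm1}]\,\vt_{g+h,k}$.

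{\rm(T3)} If $n\ne0$ and $\theta$ is $n$-close to $g+\omega(n)$, then $z^{g,n}$ does not occur in $\vt_g^\theta$.
\end{theorem}

Property (T3) is the observation behind the formula for structure constants in these papers. Traced backwards from $\theta$, a broken line with final exponent $g+\omega(n)$ meets no hyperplane $k^\perp$ with $0\neq k\le n$, so it has no bend. Applying (T3) to each $\vt_{g+\omega(k)}$ with $k\le n$, we obtain:
\begin{equation}\label{eq:read}
\textrm{if $\theta$ is $n$-close to $g+\omega(n)$, the coefficient of $z^{g,n}$ in $\big(\textstyle\sum_kc_k\vt_{g,k}\big)^\theta$ is $c_n$.}
\end{equation}
By \eqref{eq:lKt}, (L1), (T1) and induction on $n$, each $K_g(n)$ is a bar-invariant Laurent polynomial.

\section{Generic subrepresentations}

The representations that have a subrepresentation of a given dimension form a closed subset of $R_d$. So the dimension vectors of the subrepresentations of a general point of $R_d$ are exactly the $e\sub d$.

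\begin{theorem}[{\cite[Theorems 3.3 and 5.4]{Sch}}]\label{thm:Sch}
For $0\le e\le d$, we have $e\sub d$ if and only if $\ext(e,d-e)=0$. Moreover, for $n,d\in N^+$,
$$\ext(n,d)+\eu nd=\hom(n,d)=\max_{e\sub d}\eu ne=\max_{k\sub n}\eu{n-k}{d}.$$
\end{theorem}

In particular, $e\sub d$ implies $\eu{e}{d-e}\ge0$. Denote the support function of $\Pi(d)$ by
$$\varphi_d(\lambda)=\max_{e\sub d}\lambda(e)\qquad(\lambda\in M).$$
Dually to \eqref{eq:dg}, each $\lambda\in M$ can be written uniquely as
\begin{equation}\label{eq:lambda}
\lambda=\eu{n}{-}-c',\qquad n\in N^+,\quad c'\in M^+,\quad c'(n)=0 .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $g\in M$, and let $\lambda$ and $n$ be related by \eqref{eq:lambda}. Then
$$\varphi_{d(g)}(\lambda)=\hom(n,d(g))=\varphi_n(g)-g(n).$$
\end{lemma}
\begin{proof}
Put $d=d(g)$. For the first equality, it suffices by Theorem \ref{thm:Sch} to show that $\max_{e\sub d}\eu ne$ is attained at some $e$ whose support lies in that of $n$; for then $c'(e)=0$.

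Let $e$ attain the maximum. Given $X\in R_d$, choose $U\subseteq X$ of dimension $e$, and let $U_0$ be the largest subrepresentation of $U$ whose support lies in that of $n$. No representation of dimension $n$ has a nonzero map to $U/U_0$. Hence $\eu{n}{U/U_0}\le0$, that is, $\eu n{U_0}\ge\eu ne$. There are only finitely many possibilities for $\dim U_0$, and $R_d$ is irreducible, so one of them satisfies $\dim U_0\sub d$. This proves the first equality.

For the second, note that $\varphi_n(g)-g(n)=\max_{k\sub n}\big(\eu{n-k}{d}-c(n-k)\big)$, and apply the same argument to the opposite quiver.
\end{proof}

A \emph{cluster cone} is the cone in $M\otimes\mathbb R$ spanned by the $g$-vectors of a cluster. It has full dimension, and $L_\theta=\vt_\theta$ at each of its lattice points $\theta$, by (L1) and (T1).

\begin{lemma}\label{lem:vertex}
Let $k$ be a vertex of $\Pi(n)$.

{\rm(a)} We have $\eu{k}{n-k}=0$.

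{\rm(b)} There is a cluster cone $C$ such that $\varphi_n(\theta)=\theta(k)$ for all $\theta\in C\cap M$.
\end{lemma}

The proof uses semi-invariants, which play no other role in the paper. It is given in \S8.

\section{Three expansions of the series $\Delta_g$}

For $g\in M$, define
$$\Delta_g=A\,x^g=\sum_{\mu\in N^+}v^{-g(\mu)}\alpha(\mu)\,z^{g,\mu}.$$
By \eqref{eq:alpha}, the coefficient of $z^{g,\mu}$ is monic of degree $D_g(\mu)$ for every $\mu\in N^+$. Define $P_g(k)$ and $S_g(n)$ in $\QQ((v^{-1}))$ by
$$\Delta_g=\sum_{k}P_g(k)\,L_{g,k}=\sum_nS_g(n)\,\vt_{g,n}.$$
Comparing the three expansions gives
\begin{align}
v^{-g(\mu)}\alpha(\mu)&=\sum_{0\le k\le\mu}P_g(k)\,\ell_{g+\omega(k)}(\mu-k),\label{eq:Pl}\\
S_g(n)&=\sum_{0\le k\le n}P_g(k)\,K_{g+\omega(k)}(n-k).\label{eq:PK}
\end{align}

\subsection{The triangular expansion}

\begin{lemma}\label{lem:P}
We have $P_g(0)=1$, and $P_g(k)\in v^{-1}\NN[[v^{-1}]]$ for $k\ne0$.
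\end{lemma}
\begin{proof}
Let all coordinates of $b\in M^+$ tend to infinity, and put $a=g+b\in M^+$. By \eqref{eq:Hall},
$$L_{-b}\,x^a=A\,(x^{-b}A^{-1}x^b)\,x^g.$$
Since $x^{-b}y^nx^b=v^{-2b(n)}y^n$, the middle factor tends to $1$. So each coefficient of $L_{-b}x^a$ tends to the corresponding coefficient of $\Delta_g$ in the $v^{-1}$-adic topology. The coefficient of $L_{g,k}$ in a series is a fixed $\ZZ[v^{\pm1}]$-linear combination of its coefficients at the $z^{g,\mu}$ with $\mu\le k$. The lemma is therefore the limit of (L3).
\end{proof}

\subsection{The theta expansion}
Let $m=g+\omega(n)$. Since $m(n)=g(n)$, Lemma \ref{lem:dual} gives
\begin{equation}\label{eq:delta}
\delta_g(n)=-\eu nn+m(n)-2\varphi_n(m).
\end{equation}
Both $0\sub n$ and $n\sub n$, so $\varphi_n(m)\ge\max(0,m(n))$. Hence
\begin{equation}\label{eq:deltabound}
\delta_g(n)\le-\eu nn-|g(n)|.
\end{equation}

\begin{proposition}\label{prop:S}
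For all $g\in M$ and $n\in N^+$, we have $\deg S_g(n)=\delta_g(n)$.
\end{proposition}
\begin{proof}
Choose $\theta$ that is $n$-close to $m$, and abbreviate $\cT=\cT_\theta$ and $\cF=\cF_\theta$. By \eqref{eq:Hall} we have $\Delta_g^\theta=A_\cT\,x^gA_\cF$. So \eqref{eq:read} and \eqref{eq:torus} give
$$S_g(n)=\sum_{k+l=n}\alpha_\cT(k)\,\alpha_\cF(l)\,v^{-g(k)+g(l)+\eu lk-\eu kl}.$$
The term indexed by $(k,l)$ is nonzero exactly when $\cT_k$ and $\cF_l$ are nonempty, and then it is monic. We have
$$g(k)=m(k)+\eu lk-\eu kl,\qquad g(l)=m(l)-\eu lk+\eu kl.$$
Together with \eqref{eq:alpha}, this shows that a nonzero term has degree
\begin{equation}\label{eq:term}
-\eu nn+m(n)-2m(k)+2\eu kl .
\end{equation}
Monic terms cannot cancel at the top, so $\deg S_g(n)$ is the largest of these numbers.

Take $X\in\cT_k$ and $X'\in\cF_l$. Then $\Hom(X,X')=0$, so $\eu kl\le0$. Since $\theta$ is $n$-close to $m$, the functional $m$ is nonnegative on quotients of $X$ and nonpositive on subrepresentations of $X'$. If $W\subseteq X\oplus X'$ has image $W'$ in $X'$, it follows that
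\begin{equation}\label{eq:split}
m(W)=m(W\cap X)+m(W')\le m(k).
\end{equation}
Every $k'\sub n$ is the dimension of such a $W$, so $\varphi_n(m)\le m(k)$. By \eqref{eq:delta}, the number \eqref{eq:term} is at most $\delta_g(n)$.

Now let $k$ be the dimension of the torsion part of a general point of $R_n$. The corresponding term is nonzero, and $k\sub n$. Hence $m(k)\le\varphi_n(m)$ and $\eu kl\ge0$, so this term has degree $\delta_g(n)$.
\end{proof}

\section{Signs and Newton polytopes}

\subsection{The sign of $K_g(n)$}
We first show that the two bases agree to any given order far from the walls.

\begin{lemma}\label{lem:deep}
Let $n\ne0$, let $\theta$ be $n$-generic, and let $h\in M$. Then $K_{h+j\theta}(n)=0$ for all sufficiently large integers $j$.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $h$ at once. Put $g=h+j\theta$. For large $j$, the induction hypothesis reduces \eqref{eq:PK} to $S_g(n)=K_g(n)+P_g(n)$. We have $\deg P_g(n)<0$ by Lemma \ref{lem:P}. For large $j$ we also have $\deg S_g(n)<0$, by Proposition \ref{prop:S} and \eqref{eq:deltabound}. So $K_g(n)$ is a bar-invariant Laurent polynomial of negative degree, and it vanishes.
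\end{proof}

\begin{proposition}\label{prop:pos}
We have $K_g(n)\in\NN[v^{\pm1}]$.
\end{proposition}
\begin{proof}
Choose $\theta$ that is $n$-close to $g+\omega(n)$, and put $h=j\theta$ with $j$ large. Write $\equiv$ for equality after discarding all monomials $z^{g',\mu}$ with $\mu\not\le n$. This relation is compatible with products.

Let $h'$ be $h$ or $g+h$. By Lemma \ref{lem:deep}, $L_{h',k}\equiv\vt_{h',k}$ for all $0\le k\le n$. Moreover, $\theta$ is $n$-close to $h'+\omega(\mu)$ for every $0\le\mu\le n$, so \eqref{eq:read} gives $\vt_{h',k}^\theta\equiv z^{h',k}$.

By (L2), $L_gL_h=\sum_kc_kL_{g+h,k}$ with $c_k\in\NN[v^{\pm1}]$. Applying the automorphism $Z\mapsto Z^\theta$, we get
$$L_g^\theta\,x^h\equiv\sum_{0\le k\le n}c_k\,z^{g+h,k}.$$
By \eqref{eq:read}, the coefficient of $z^{g+h,n}$ on the left is $v^{-h(n)}K_g(n)$. Hence $K_g(n)=v^{h(n)}c_n$.
\end{proof}

All terms of \eqref{eq:lKt} are now known to be nonnegative. Therefore
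\begin{equation}\label{eq:dom}
\ell_g(n+e)\ \ge\ K_g(n)\,t_{g+\omega(n)}(e)\ \ge\ 0\qquad(g\in M,\ n,e\in N^+).
\end{equation}

\subsection{The vertices of $\vt_g$}

\begin{proposition}\label{prop:vertex}
If $e$ is a vertex of $\Pi(d(g))$, then $t_g(e)=1$.
\end{proposition}
\begin{proof}
The case $n=0$ of \eqref{eq:dom} gives $0\le t_g\le\ell_g$. So $\supp\vt_g\subseteq\Pi(d(g))$ by Lemma \ref{lem:supp}. We claim that $\Pi(d(g))$ is the convex hull of $\supp\vt_g$.

Fix $\lambda\in M$ and write it as in \eqref{eq:lambda}. For $h\in M$, let $\psi(h)$ be the maximum of $\lambda$ on $\supp\vt_h$. The claim amounts to the inequality $\psi(g)\ge\varphi_{d(g)}(\lambda)$.

By (T1) and (T2), $\supp\vt_{h+h'}\subseteq\supp\vt_h+\supp\vt_{h'}$, so $\psi$ is subadditive. Choose a vertex $k$ of $\Pi(n)$ with $g(k)=\varphi_n(g)$, and let $C$ be the cluster cone of Lemma \ref{lem:vertex}(b). For $\theta\in C\cap M$ we have $\vt_\theta=L_\theta$, so Lemmas \ref{lem:supp} and \ref{lem:dual} give
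$$\psi(\theta)=\varphi_{d(\theta)}(\lambda)=\varphi_n(\theta)-\theta(n)=\theta(k-n).$$
Since $C$ has full dimension, we may choose $\theta\in C\cap M$ with $g+\theta\in C$. Then
$$\psi(g)\ge\psi(g+\theta)-\psi(\theta)=g(k-n)=\varphi_n(g)-g(n)=\varphi_{d(g)}(\lambda).$$
This proves the claim, and shows that $t_g(e)\ne0$. By Lemmas \ref{lem:supp} and \ref{lem:vertex}(a), the bar-invariant polynomial $\ell_g(e)$ is monic of degree $0$, so it equals $1$. Hence $t_g(e)=1$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu=n+e$ and $\delta=\delta_g(n)$. Expanding the definitions gives
$$D_g(n+e)=D_g(n)+D_m(e)-2\eu ne .$$
Here $D_m(e)=0$ by Lemma \ref{lem:vertex}(a), and $\eu ne=\hom(n,d(m))$ by Theorem \ref{thm:Sch} and the choice of $e$. Thus
\begin{equation}\label{eq:match}
D_g(\mu)=\delta .
\end{equation}
Also, $t_m(e)=1$ by Proposition \ref{prop:vertex}.

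The implication (i)$\Rightarrow$(ii) follows from \eqref{eq:dom}. If (ii) holds, then $\mu\in\supp L_g$, which is (iii) by Lemma \ref{lem:supp}.

Assume (iii), and consider the identity \eqref{eq:Pl}. By \eqref{eq:match}, its left side is monic of degree $\delta$. On the right side, the term with $k=0$ is $\ell_g(\mu)$, which is also monic of degree $\delta$ by Lemma \ref{lem:supp}. The other terms have nonnegative coefficients by Lemma \ref{lem:P}. Consequently
$$\deg\big(P_g(k)\,\ell_{g+\omega(k)}(\mu-k)\big)<\delta\qquad\textrm{for all }k\ne0 .$$
For $0\le k\le n$, apply \eqref{eq:dom} with $g+\omega(k)$ and $n-k$ in place of $g$ and $n$. Since $t_m(e)=1$, this gives
$$0\le K_{g+\omega(k)}(n-k)\le\ell_{g+\omega(k)}(\mu-k).$$
So every term of \eqref{eq:PK} with $k\ne0$ has degree less than $\delta$. But the left side of \eqref{eq:PK} has degree $\delta$, by Proposition \ref{prop:S}. Hence the remaining term $K_g(n)$ has degree $\delta$, which proves (i). It is monic because $0\le K_g(n)\le\ell_g(\mu)$.
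\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
By Theorem \ref{thm:Sch}, the functions $\hom$ and $\ext$ are homogeneous of degree one in each argument. It follows that $je'\sub jd$ if and only if $e'\sub d$. By \eqref{eq:dg}, $d(jh)=jd(h)$ for all $h\in M$, and then Lemma \ref{lem:dual} gives $\Pi(d(jm))=j\Pi(d(m))$. So we may use the vertex $je$ in Theorem \ref{main} for the pair $(jg,jn)$. Condition (iii) is then unchanged, and $\delta_{jg}(jn)=j^2\delta_g(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank2}]
Let $Q$ have $r$ arrows $1\to2$, and put $g=-\eu-a$ and $m=-\eu-{a'}$. Under the substitution $v=\mathbf v^r$, the elements $L_g$ and $\vt_m$ have the same coefficients as $C[a]$ and $X[a']$ \cite{Q1,Tang}. The equation $m=g+\omega(n)$ has the unique solution $n=(q,rq-p)$, and
$$\eu nn=p^2+q^2-rpq,\qquad\eu na=\eu n{a'}=qa_1-pa_2 .$$
If $X[a']$ occurs in $C[a]$, then $n\in N^+$, and $0\le\deg K_g(n)=\delta_g(n)\le\eta$ by Theorem \ref{main} and \eqref{eq:deltabound}.

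Conversely, assume $\eta\ge0$. Then $n$ and $n'=(rp-q,p)$ lie in $N^+$, and $a=n+a'+n'$.

We claim that $\Pi(a')$ is the triangle with vertices $0$, $(0,a'_2)$ and $a'$. These three points clearly belong to $\Pi(a')$. Let $e=(u,a_2'-w)$ satisfy $0\le e\le a'$ and lie outside the triangle, so that $u/a_1'+w/a_2'>1$. Then $u,w>0$ and
$$\eu{e}{a'-e}=u(a_1'-u)+w(a_2'-w)-ruw<uw\Big(\frac{a_1'}{a_2'}+\frac{a_2'}{a_1'}-r\Big)\le0 .$$
So $e\sub a'$ fails, and the claim follows.

Since $\eu{n}{(0,a_2')}=-pa_2'\le0$, we can take $e=0$ or $e=a'$ in Theorem \ref{main}. This gives $\hom(n,a')=\max(0,qa_1-pa_2)$, and so $\delta_g(n)=\eta$. The vector $\mu=n+e$ satisfies $0\le\mu\le a$, and $\eu{\mu}{a-\mu}=\eta\ge0$ by \eqref{eq:match}. In our notation, \cite[Theorem 1.2(i)]{Li} states that for $a\in\Phi^{im}_+$ and $0\le\mu\le a$, one has $\ell_g(\mu)\neq0$ if and only if $\eu\mu{a-\mu}\ge0$. Hence (iii) holds by Lemma \ref{lem:supp}, and Theorem \ref{main} completes the proof.
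\end{proof}

\section{Examples}

\subsection{The Kronecker quiver}
Let $r=2$ and $a=(j,j)$. For $a'=(j-2p,j-2p)$ with $0\le2p<j$ we have $\eta=0$, so $X[a']$ has coefficient $1$ in $C[a]$. If $j=2p$, take $n=(p,p)$ in Theorem \ref{main}. Then $m=0$, $e=0$, $n\sub a$ and $\delta_g(n)=0$, so the constant $1$ also has coefficient $1$. This agrees with the expansion of Chebyshev polynomials of the second kind in those of the first kind.

\subsection{Inclusion of Newton polytopes is not sufficient}
Let $r=3$ and $p=q=1$, so that $n=(1,2)$ and $\eta=1-|a_1-a_2|$. Corollary \ref{cor:rank2} gives the following table.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$a$&$a'$&$\eta$&coefficient of $X[a']$ in $C[a]$\\
\hline
$(6,6)$&$(3,3)$&$1$&monic of degree $3$ in $\mathbf v$\\
$(6,7)$&$(3,4)$&$0$&$1$\\
$(5,7)$&$(2,4)$&$-1$&$0$\\
\hline
\end{tabular}
\end{center}

In the last row, the triangle $n+\Pi(a')$ has vertices $(1,2)$, $(1,6)$ and $(3,6)$, so it lies in the interior of $\Pi(a)$. However, $\eu{(1,2)}{(4,5)}=-1$, so its vertex $(1,2)$ is missing from $\supp L_g$.

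\subsection{The inequality $\delta_g(n)\ge0$ is not sufficient}
Let $Q$ have vertices $1,2,3,4$ and $r\ge4$ arrows $i\to i+1$ for $i=1,2,3$. Take $g=0$ and $n=(1,1,1,1)$. Then $m=(-r,0,0,r)$ and $d(m)=(r,0,0,0)$, so $\hom(n,d(m))=r$. Thus $\delta_0(n)=(3r-4)-2r\ge0$. On the other hand $L_0=1$, so $K_0(n)=0$. This agrees with (iii), since $d(0)=0$.

\section{A technical proof}

It remains to prove Lemma \ref{lem:vertex}. The link between vertices of $\Pi(n)$ and uniqueness of subrepresentations is due to Fei \cite{Fei}. The passage from stable factors to exceptional sequences follows Derksen and Weyman \cite{DW}.

\subsection{Proof of Lemma \ref{lem:vertex}(a)}
Put $l=n-k$. Choose $\lambda\in M$ whose maximum on $\Pi(n)$ is attained only at $k$. Take a general $X\in R_n$ and a subrepresentation $U$ of dimension $k$, and let $V=X/U$. Every subrepresentation of $X$ has its dimension in $\Pi(n)$. So $\lambda$ is positive on nonzero quotients of $U$, and negative on nonzero subrepresentations of $V$. Hence $\Hom(U,V)=0$ and $\eu kl\le0$. Since $k\sub n$, we also have $\eu kl\ge0$. Therefore $\eu kl=0$, and $\Ext^1(U,V)=0$.

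\subsection{Proof of Lemma \ref{lem:vertex}(b)}
If $k=0$, take $C$ to be the negative orthant. Assume $k\neq0$, and keep $\lambda$, $U$ and $V$ as above.

\smallskip
\noindent(1) \emph{For $j\ge1$, a general point of $R_{k+jl}$ has exactly one subrepresentation of dimension $k$.}

Consider the variety of pairs consisting of a point of $R_{k+jl}$ and a subrepresentation of dimension $k$. It is smooth, irreducible and proper over $R_{k+jl}$, and its dimension is $\dim R_{k+jl}+\eu k{jl}=\dim R_{k+jl}$. As in \eqref{eq:split}, every subrepresentation $W\ne U$ of $U\oplus V^{j}$ has $\lambda(W)<\lambda(U)$. So the fiber over $U\oplus V^j$ is a single point, and its tangent space is $\Hom(U,V^j)=0$. The projection therefore has degree one.

\smallskip
\noindent(2) \emph{There is a rigid representation $P$ such that $U\in\Fac P$ and $\Hom(P,V)=0$.} Here $\Fac P$ is the class of quotients of direct sums of copies of $P$.

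When $\eu k{l'}=0$, the main theorem of \cite{DSW} identifies two numbers: the number of subrepresentations of dimension $k$ in a general point of $R_{k+l'}$, and the dimension of the space of semi-invariants on $R_k$ of weight $-\eu-{l'}$. Put $\sigma=-\eu-l$. By (1), the semi-invariants of weight $j\sigma$ form a one-dimensional space for every $j\ge1$. So the moduli space \cite{King} of $\sigma$-semistable representations of dimension $k$ is a point.

The determinantal semi-invariant attached to $V$ has weight $\sigma$, and it is nonzero at $W\in R_k$ exactly when $\Hom(W,V)=0$. Thus $U$ is $\sigma$-semistable. Let $W_1,\dots,W_s$ be its distinct stable factors, with multiplicities $u_1,\dots,u_s$. The semi-invariant is also nonzero at $\bigoplus_iW_i^{u_i}$, so $\Hom(W_i,V)=0$ for all $i$.

Let $Q'$ be the quiver with $\dim\Ext^1(W_i,W_{i'})$ arrows $i\to i'$. By \cite{AL}, the moduli space near $\bigoplus_iW_i^{u_i}$ is \'etale-locally isomorphic to the affine quotient, near the origin, of the space of representations of $Q'$ of dimension $(u_i)$. The trace along an oriented cycle would be a nonconstant function on this quotient. So $Q'$ has no oriented cycles, and in particular no loops.

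After reordering, the $W_i$ therefore form an exceptional sequence, with no nonzero maps between distinct terms. The representations filtered by the $W_i$ then form an exact abelian subcategory that is closed under extensions and equivalent to the category of representations of an acyclic quiver \cite{CB}. A projective generator $P$ of this subcategory has the required properties.

\smallskip
\noindent(3) \emph{The cone $C$.}

Since $P$ is rigid, $\Fac P$ is a functorially finite torsion class. Its indecomposable $\Ext$-projective objects $P_1,\dots,P_u$ form a support tilting representation \cite{AIR}. Let $J$ be the set of vertices outside its support, and let $\varepsilon_i\in M$ be the coordinate functionals. Define $C$ to be the cone spanned by
$$\eu{P_1}{-},\ \dots,\ \eu{P_u}{-},\qquad-\varepsilon_i\quad(i\in J).$$
The pair $(\bigoplus_i P_i,J)$ is a cluster-tilting object of the cluster category, and these functionals are the $g$-vectors of the summands of its Auslander--Reiten translate. Indeed, $\eu{P_i}{-}=-\eu{-}{\tau P_i}$ if $P_i$ is not projective; it is a coordinate functional if $P_i$ is projective; and $-\varepsilon_i$ is the $g$-vector of the injective representation at $i$. Cluster-tilting objects correspond to clusters \cite{CK}, so $C$ is a cluster cone.

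Each generator of $C$ is nonnegative on $\Fac P$, hence on all quotients of $U$. It is nonpositive on all subrepresentations of $V$, since $P_i\in\Fac P$ implies $\Hom(P_i,V)=0$. As in \eqref{eq:split}, we get $\theta(W)\le\theta(k)$ for all $\theta\in C$ and all $W\subseteq U\oplus V$. Thus $\varphi_n(\theta)=\theta(k)$ on $C\cap M$, as required. \qed

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem{AL} J. Adriaenssens and L. Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra 31 (2003).

\bibitem{BZ1} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).

\bibitem{BZ2} A. Berenstein and A. Zelevinsky, \emph{Triangular bases in quantum cluster algebras}, Int. Math. Res. Not. (2014).

\bibitem{Br} T. Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017).

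\bibitem{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem{CG} M. W. Cheung, M. Gross, G. Muller, G. Musiker, D. Rupel, S. Stella and H. Williams, \emph{The greedy basis equals the theta basis}, arXiv:1508.01404.

\bibitem{CB} W. Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14 (1993).

\bibitem{DM} B. Davison and T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).

\bibitem{DSW} H. Derksen, A. Schofield and J. Weyman, \emph{On the number of subrepresentations of a general quiver representation}, J. Lond. Math. Soc. 76 (2007).

\bibitem{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).

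\bibitem{Fei} J. Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res. Not. (2023).

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem{IOTW} K. Igusa, K. Orr, G. Todorov and J. Weyman, \emph{Cluster complexes via semi-invariants}, Compos. Math. 145 (2009).

\bibitem{KQ} Y. Kimura and F. Qin, \emph{Graded quiver varieties, quantum cluster algebras and dual canonical basis}, Adv. Math. 262 (2014).

\bibitem{King} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem{LLRZ} K. Lee, L. Li, D. Rupel and A. Zelevinsky, \emph{Greedy bases in rank 2 quantum cluster algebras}, Proc. Natl. Acad. Sci. USA 111 (2014).

\bibitem{Li} L. Li, \emph{Nakajima's quiver varieties and triangular bases of rank-2 cluster algebras}, arXiv:2208.12307.

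\bibitem{MQ} T. Mandel and F. Qin, \emph{Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem{Nak} H. Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. 51 (2011).

\bibitem{Q1} F. Qin, \emph{Compare triangular bases of acyclic quantum cluster algebras}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{Q2} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024).

\bibitem{QS} F. Qin and C. Shen, \emph{Band bases as common triangular bases in cluster algebras from surfaces}, arXiv:2606.02164.

\bibitem{RRS} N. Reading, D. Rupel and S. Stella, \emph{Dominance regions for affine cluster algebras}, arXiv:2512.02218.

\bibitem{ReS} N. Reading and S. Stella, \emph{Mutation of theta functions}, arXiv:2603.19391.

\bibitem{Re1} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

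\bibitem{Re2} M. Reineke, \emph{Framed quiver moduli, cohomology, and quantum groups}, J. Algebra 320 (2008).

\bibitem{RS} D. Rupel and S. Stella, \emph{Dominance regions for rank two cluster algebras}, arXiv:2206.04778.

\bibitem{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem{Tang} Q. Tang, \emph{A note on universal positivity of rank-two quantum greedy elements}, arXiv:2609.37452.

\end{thebibliography}

\end{document}
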